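\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ceq}{\operatorname{ceq}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Staircase symmetry and conjugate skew shapes]
{Staircase symmetry of hybrid Grothendieck polynomials
and conjugate skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
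\begin{abstract}
We prove the conjecture of Guo, Kang, and Liu that the Stembridge
equality for skew staircases holds for hybrid Grothendieck polynomials.
The proof expresses these polynomials as determinants of residues and
realizes conjugation of the inner shape as a symplectic complement. The
same determinant turns every equality of ribbon Schur functions into
equalities of hybrid Grothendieck polynomials, so arbitrarily many
connected shapes can share one polynomial. We also disprove the
conjecture of McNamara and van Willigenburg describing the skew shapes
that have the same Schur function as their conjugate.
\end{abstract}
\maketitle

\section{Introduction}

Different skew shapes can have the same Schur function. Rotation through
$180^\circ$ always gives such a coincidence. Another is the
\emph{Stembridge equality}
\[
 s_{\delta_n/\rho}=s_{\delta_n/\rho'},
 \qquad \delta_n=(n,n-1,\ldots,1),
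\]
where the prime denotes conjugation; see Reiner, Shaw, and van
Willigenburg~\cite{RSW}. We ask how far this equality extends in
$K$-theory, and whether its known generalizations account for all
coincidences between a shape and its conjugate.

Skew Schur functions have two standard $K$-theoretic deformations.
Stable Grothendieck polynomials count set-valued tableaux~\cite{Buch},
and dual stable Grothendieck polynomials count reverse plane
partitions~\cite{LP}. Alwaise et al.~\cite{Alwaise} began the study of
their coincidences, and Abney-McPeek, An, and Ng~\cite{AAN} proved the
Stembridge equality for each of the two families.

Guo, Kang, and Liu~\cite{GKL} combined the two deformations. Their
\emph{hybrid Grothendieck polynomial}
$G_{\lambda/\mu}=G_{\lambda/\mu}(x;\alpha,\beta)$ counts set-valued
reverse plane partitions. The stable and dual stable cases are
$\alpha=0$ and $\beta=0$, respectively. Rescaling the variables replaces
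$(\alpha,\beta)$ by $(c\alpha,\beta/c)$, so the product $\alpha\beta$ is
a parameter that neither of these cases detects. They conjectured that
the Stembridge equality holds for the whole
family~\cite[Section~6.6]{GKL}. Our first result proves this conjecture.
We put $G_{\lambda/\mu}=0$ when $\mu\not\subseteq\lambda$.

\begin{theorem}\label{thm:stair}
For every partition $\rho\subseteq\delta_n$,
\[
 G_{\delta_n/\rho}(x;\alpha,\beta)=G_{\delta_n/\rho'}(x;\alpha,\beta).
\]
Conversely, if $G_{\lambda/\rho}=G_{\lambda/\rho'}$ for all
$\rho\subseteq\lambda$, then $\lambda$ is a staircase.
\end{theorem}

The converse already holds for Schur functions, as in~\cite{AAN}. For
the equality, we attach to each row of $\rho$ a monomial in the two
rational functions
\[
 z\qquad\text{and}\qquad y=\frac{z+\beta}{1-\alpha z}.
\]
The substitution $z\mapsto-y$ is an involution. It defines a symplectic
form for which the monomials of $\rho$ and those of $\rho'$ span
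orthogonal complements, while the staircase gives a Lagrangian subspace.

Guo, Kang, and Liu also asked for all coincidences among hybrid
Grothendieck polynomials~\cite[Problem~6.8]{GKL}. Rotation and
conjugation relate at most four shapes. We show that the equality
classes are much larger in general.

Number the rows of a shape $0,1,2,\ldots$ from the bottom, and let row
$k$ occupy columns $b_k+1,\ldots,a_k$. A \emph{frame} consists of
integers $p,q\ge2$ and integers
\[
 1\le a_0\le\cdots\le a_{p-1}=q,\qquad
 a_0\le b_2\le\cdots\le b_p=q-1,
\]
with $a_k>b_{k+1}$ for $1\le k<p$. Given $M\ge1$ and
$\eps\in\{0,1\}^{M-1}$, let $D_\eps$ be the connected shape with rows
$0,\ldots,Mp$ defined by $a_{k+p}=a_k+q$, $b_0=b_1=0$, and
\begin{align*}
 b_{mp+l}&=mq+b_l &&(0\le m<M,\ 2\le l\le p),\\
 b_{mp+1}&=mq-\eps_m &&(1\le m<M).
\end{align*}
Thus $\eps$ selects which of $M-1$ equally spaced boxes are added to a
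periodic shape. Let $r_\eps$ be the Schur function of the ribbon of size
$M$ whose $m$th step is vertical exactly when $\eps_m=1$.

\begin{theorem}\label{thm:frame}
For every frame and all $\eps,\zeta\in\{0,1\}^{M-1}$,
\[
 G_{D_\eps}=G_{D_\zeta}
 \quad\Longleftrightarrow\quad r_\eps=r_\zeta.
\]
In particular, there are arbitrarily large sets of connected skew shapes
with the same hybrid Grothendieck polynomial.
\end{theorem}

The equalities on the right were classified by Billera, Thomas, and van
Willigenburg~\cite{BTW}. For Schur functions, the idea of building
coincidences from a ribbon and a repeated shape is due
to~\cite{BTW,RSW,MW}. Theorem~\ref{thm:frame} gives a construction of
this kind that survives both deformations.

Finally, we return to Schur functions. McNamara and van
Willigenburg~\cite{MW} defined a composition $D\circ_WE$ of skew shapes.
Generalizing the Stembridge equality, they showed under their hypotheses
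that $F=D\circ_WE$ satisfies $s_F=s_{F'}$ when $E$ and
$W\ne\varnothing$ are self-conjugate. They conjectured that every
connected shape $F\ne F'$ with $s_F=s_{F'}$ has this
form~\cite[Section~5]{MW}. The conjecture fails, even after the
coincidences explained by rotation are excluded.

\begin{theorem}\label{thm:counter}
There is a connected skew shape $F$ with $36$ boxes such that
$s_F=s_{F'}$, the shape $F'$ is neither $F$ nor its rotation, and $F$ is
not of the form $D\circ_WE$ with $E$ and $W\ne\varnothing$
self-conjugate.
\end{theorem}

Theorem~\ref{thm:counter} does not contradict the general classification
conjectured in~\cite{MW}. We do not settle that classification or the
full problem in~\cite[Problem~6.8]{GKL}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:det}
proves the determinant formula. Sections~\ref{sec:stair}
and~\ref{sec:frame} apply it to staircases and to frames.
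Section~\ref{sec:counter} gives the counterexample.

\section{Fillings and residues}\label{sec:prelim}
We draw shapes in English notation and identify translates. The rotation
of $D$ through $180^\circ$ is $D^*$. We write $h_m$ for the complete
symmetric functions, with $h_0=1$ and $h_m=0$ for $m<0$. It suffices to
prove our identities in the variables $x_1,\ldots,x_N$ for every
$N\ge1$.

\subsection{Set-valued reverse plane partitions}
A \emph{set-valued reverse plane partition} $T$ of shape $\lambda/\mu$
assigns a nonempty subset of $\{1,\ldots,N\}$ to each box, so that
$\max T(c)\le\min T(d)$ whenever $d$ is immediately to the right of or
below $c$. Let $c_k(T)$ be the number of columns containing $k$. Let
$\ceq(T)$ be the number of vertically adjacent pairs of boxes that share
an entry, and put $\ex(T)=\sum_c(|T(c)|-1)$. Then
\[
 G_{\lambda/\mu}
 =\sum_T\alpha^{\ceq(T)}\beta^{\ex(T)}\prod_kx_k^{c_k(T)}.
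\]
At $\alpha=\beta=0$ this is $s_{\lambda/\mu}$. In one variable it is
\begin{equation}\label{eq:one}
 g_{\lambda/\mu}(x)=x^{|\lambda/\mu|-v}\alpha^v,
 \qquad v=\sum_i\max(\lambda_{i+1}-\mu_i,0).
\end{equation}
Here $v$ counts vertically adjacent pairs of boxes, so the exponent of
$x$ is the number of nonempty columns.

\subsection{Residues at two points}
Put $K=\QQ(\alpha,\beta)$ and $\FF=K(x_1,\ldots,x_N)$, and set
\[
 \kappa=1+\alpha\beta,\qquad
 y=\frac{z+\beta}{1-\alpha z},\qquad
 H=\prod_{k=1}^N\frac{1+\beta x_k}{1-x_kz}.
\]
Let $\calO$ be the ring of functions in $\FF(z)$ that are regular at $0$
and $-\beta$. For a rational differential $\omega$, write $\Res\omega$
for the sum of its residues at these two points. We repeatedly use the
following consequence of the residue theorem: $\Res\omega=0$ if $\omega$
is regular at both points, and also if $\omega$ is regular at every
other point of the projective line.

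Define
\[
 I(f)=\Res\frac{f\,dz}{z+\beta},\qquad
 J(f)=\Res\frac{f\,dz}{z}.
\]
For $f\in\calO$ we have $I(f)=f(-\beta)$. In particular, $I(H)=1$. When
$\alpha,\beta,x_k$ are small complex numbers, $I(Hz^cy^d)$ is given by
an integral over the unit circle. It is therefore analytic in these
parameters near the origin, and
\begin{equation}\label{eq:special}
 I(Hz^cy^d)\big|_{\alpha=\beta=0}=h_{-c-d}.
\end{equation}

\subsection{Ribbon determinants}
For $\eps\in\{0,1\}^{M-1}$, let $n_1<\cdots<n_e$ be the positions of its
ones, and put $n_0=0$ and $n_{e+1}=M$. For indeterminates
$\eta_0,\eta_1,\ldots$, with $\eta_m=0$ for $m<0$, set
\[
 R_\eps(\eta)=\det(\eta_{n_{i+1}-n_j})_{0\le i,j\le e}.
\]
This polynomial is homogeneous of degree $e+1$. The Jacobi--Trudi
identity gives $r_\eps=R_\eps(1,h_1,h_2,\ldots)$. The diagonal term is
the only nonzero term that does not contain $\eta_0$, so $r_\eps$ has
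degree $e+1$ as a polynomial in $h_1,h_2,\ldots$. Hence
\begin{equation}\label{eq:ribbon}
 r_\eps=r_\zeta\quad\Longleftrightarrow\quad R_\eps=R_\zeta,
\end{equation}
and in this case $\eps$ and $\zeta$ have the same number of ones.

\section{A determinant of residues}\label{sec:det}
Fix $r\ge1$. All partitions in this section have at most $r$ parts.

\begin{proposition}\label{prop:det}
For $\mu\subseteq\lambda$,
\[
 G_{\lambda/\mu}
 =\det\bigl(I(Hz^{\mu_j-\lambda_i}y^{i-j})\bigr)_{1\le i,j\le r}.
\]
\end{proposition}

Determinant formulas for $\alpha=0$ are due to Matsumura~\cite{Mat} and
Iwao~\cite{Iwao}, and for $\beta=0$ to Kim~\cite{Kim} and to Amanov and
Yeliussizov~\cite{AY}. Our proof is a finite version of the free-fermion
method used in~\cite{Iwao}. It ends with an inversion over corner boxes,
as in~\cite{Buch}.

\subsection{A basis of an exterior power}
Let $P=(1-\alpha z)^{1-r}K[z]$. For a partition $\nu$, put
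\[
 e_\nu=z^{\nu_1}y^{r-1}\wedge z^{\nu_2}y^{r-2}\wedge\cdots
       \wedge z^{\nu_r}\in\textstyle\bigwedge^rP.
\]
Define two families of linear functionals by
\begin{align*}
 \varphi_\lambda(f_1\wedge\cdots\wedge f_r)
   &=\det\bigl(I(f_jz^{-\lambda_i}y^{i-r})\bigr),\\
 \psi_\lambda(f_1\wedge\cdots\wedge f_r)
   &=\det\bigl(J(f_jz^{-\lambda_i}y^{i-r})\bigr).
\end{align*}

\begin{lemma}\label{lem:basis}
We have $\varphi_\lambda(e_\nu)=(-\beta)^{|\nu/\lambda|}$ if
$\lambda\subseteq\nu$, and $\varphi_\lambda(e_\nu)=0$ otherwise. The
vectors $e_\nu$ form a basis of $\bigwedge^rP$.
\end{lemma}
\begin{proof}
The differential $z^cy^d\,dz/(z+\beta)$ is regular at $0$ and $-\beta$
when $c\ge0$ and $d\ge1$. It is regular elsewhere when $c<0$ and
$d\le0$. In both cases $I(z^cy^d)=0$.

The $(i,j)$ entry of our matrix has $c=\nu_j-\lambda_i$ and $d=i-j$. If
$\nu_k<\lambda_k$, then all entries with $i\le k\le j$ vanish. This is a
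zero block of size $k\times(r-k+1)$, so the determinant is zero. If
$\lambda\subseteq\nu$, then the entries with $i>j$ vanish, and the
diagonal entries are $(-\beta)^{\nu_i-\lambda_i}$.

This triangularity shows that the $e_\nu$ are independent. Let
$P_c\subset P$ consist of the functions $(1-\alpha z)^{1-r}f$ with
$\deg f<c+r$. The $\binom{c+r}{r}$ vectors $e_\nu$ with $\nu_1\le c$ lie
in $\bigwedge^rP_c$, so they form a basis of it. Now let $c$ grow.
\end{proof}

\subsection{Adding one variable}
A function of $z$ acts on a wedge by multiplying each factor. We expand
$H$ and
\[
 H_x=\frac{1+\beta x}{1-xz}
\]
as power series in the $x$ variables. Their coefficients are polynomials
in $z$, and this expansion commutes with $\Res$. A box is \emph{addable}
for $\nu$ if adding it gives a partition with at most $r$ parts.

\begin{lemma}\label{lem:pieri}
We have
\[
 H_xe_\mu=\sum_{\nu\supseteq\mu}
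 \Bigl(\sum_S\beta^{|S|}g_{(\nu\cup S)/\mu}(x)\Bigr)e_\nu,
\]
where $S$ ranges over all sets of addable boxes of $\nu$.
\end{lemma}
\begin{proof}
We first compute $\psi_\nu(H_xe_\mu)=(1+\beta x)^r\det A$, where
\[
 A_{ij}=J\Bigl(\frac{z^{\mu_j-\nu_i}y^{i-j}}{1-xz}\Bigr).
\]
If $\nu_k<\mu_k$, then the differentials with $i\ge k\ge j$ are regular
at $0$ and $-\beta$. They give a zero block, and $\det A=0$.

Suppose $\mu\subseteq\nu$. For $i\le j$, the only pole other than $0$
and $-\beta$ is $1/x$. Therefore
\[
 A_{ij}=x^{\nu_i-\mu_j}Y^{j-i}\quad(i\le j),
 \qquad Y=\frac1{y(1/x)}=\frac{x-\alpha}{1+\beta x}.
\]
For $j=r-1,\ldots,1$, subtract $x^{\mu_j-\mu_{j+1}}Y$ times column $j$
from column $j+1$. The resulting matrix is lower triangular. With
$d_j=\nu_{j+1}-\mu_j$, we obtain
\[
 \det A=x^{|\nu/\mu|}\prod_{j<r}\bigl(1-Yx^{-d_j}A_{j+1,j}\bigr).
\]
Here $A_{j+1,j}$ is the coefficient of $z^{d_j}$ in
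\[
 \frac{y}{1-xz}
 =\frac{Y^{-1}}{1-xz}-\frac{\kappa}{(x-\alpha)(1-\alpha z)}.
\]
The $j$th factor is thus $1$ if $d_j<0$, and
$\kappa(\alpha/x)^{d_j}/(1+\beta x)$ if $d_j\ge0$. Put
$m(\nu,\mu)=\#\{j<r:\nu_{j+1}\ge\mu_j\}$. By~\eqref{eq:one},
\[
 \psi_\nu(H_xe_\mu)
 =g_{\nu/\mu}(x)\,\kappa^{m(\nu,\mu)}(1+\beta x)^{r-m(\nu,\mu)}.
\]

Setting $x=0$ shows that $\psi_\nu(e_\mu)$ is $\kappa^{m(\nu,\nu)}$ for
$\mu=\nu$ and is zero otherwise. By Lemma~\ref{lem:basis}, the
coefficient of $e_\nu$ in $H_xe_\mu$ vanishes unless
$\mu\subseteq\nu$, in which case it is
\begin{equation}\label{eq:coefficient}
 g_{\nu/\mu}(x)\,(1+\alpha\beta)^{m(\nu,\mu)-m(\nu,\nu)}
 (1+\beta x)^{r-m(\nu,\mu)}.
\end{equation}

There is an addable box in row $j+1$ directly below a box of $\nu/\mu$
exactly when $\mu_j\le\nu_{j+1}<\nu_j$. The number of these boxes is
$m(\nu,\mu)-m(\nu,\nu)$, and adding one of them multiplies $g$ by
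$\alpha$. There are $r-m(\nu,\mu)$ other addable boxes, and adding one
of them multiplies $g$ by $x$. Since addable boxes lie in distinct
columns, the sum over $S$ equals~\eqref{eq:coefficient}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Apply Lemma~\ref{lem:pieri} for $x_1,\ldots,x_N$ in turn. The
coefficient of $e_\nu$ in $He_\mu$ is a sum over chains
\[
 \mu=\sigma^0\subseteq\sigma^1\subseteq\cdots\subseteq\sigma^N=\nu
\]
and sets $S_k$ of addable boxes of $\sigma^k$. Put the entry $k$ in
every box of $(\sigma^k\cup S_k)/\sigma^{k-1}$. The filled boxes form a
shape $\tau/\mu$. A box of $S_k$ outside $\nu$ is still addable for
$\nu$, so $\tau/\nu$ is a set of removable corners of $\tau$. If a box
contains $k$, then its left and upper neighbors lie in $\sigma^k$ and
have no entry larger than $k$. Hence the filling is a set-valued reverse
plane partition $T$.

Conversely, take such a filling $T$ of $\tau/\mu$ and a partition
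$\nu\supseteq\mu$ obtained from $\tau$ by deleting a set of corners. Let
$\sigma^k$ consist of $\mu$ and the boxes of $\nu/\mu$ with largest
entry at most $k$. Let $S_k$ consist of the boxes outside $\sigma^k$
that contain $k$. The left and upper neighbors of a box in $S_k$ are not
corners of $\tau$, so they lie in $\nu$, and hence in $\sigma^k$. Thus
$S_k$ consists of addable boxes, and the two constructions are inverse.

The factors $g$ contribute $\alpha^{\ceq(T)}\prod_kx_k^{c_k(T)}$, and
$\sum_k|S_k|=\ex(T)+|\tau/\nu|$. Consequently,
\[
 He_\mu=\sum_{\tau\supseteq\mu}G_{\tau/\mu}
        \sum_\nu\beta^{|\tau/\nu|}e_\nu,
\]
with $\nu$ as in the preceding paragraph. Since there are at most $r$
rows, each degree in $x$ involves finitely many terms.

Apply $\varphi_\lambda$. By Lemma~\ref{lem:basis}, the inner sum
vanishes unless $\lambda\subseteq\tau$. In that case it becomes
$(-\beta)^{|\tau/\lambda|}\sum_S(-1)^{|S|}$, where $S$ ranges over the
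sets of corners of $\tau$ outside $\lambda$. This is zero unless
$\tau=\lambda$. Hence $\varphi_\lambda(He_\mu)=G_{\lambda/\mu}$, which
is the stated formula.
\end{proof}

\begin{example}
For $\lambda=(1,1)$, $\mu=\varnothing$, and one variable, the formula
reads
\[
 \det\begin{pmatrix}
 x&x(x-\alpha)/(1+\beta x)\\ 1+\beta x&x
 \end{pmatrix}=\alpha x.
\]
This is the weight of the column with $\{1\}$ in both boxes.
\end{example}

\section{Symmetry of skew staircases}\label{sec:stair}
Take $r=n+1$, so that the $i$th part of $\delta_n$ is $r-i$, and put
$w=zy$. This function has simple zeros at $0$ and $-\beta$. Hence
\[
 V=\calO/w^r\calO
\]
has dimension $2r$ over $\FF$. The functionals
\[
 \ell_m(f)=I(Hfw^{-m})\qquad(0\le m<r)
\]
are well defined on $V$. For a tuple $f=(f_1,\ldots,f_r)$ in $V$, put
$\Delta(f)=\det(\ell_{r-i}(f_j))$. For $\rho\subseteq\delta_n$, let
$u^\rho$ be the tuple with entries $u^\rho_j=z^{\rho_j}y^{r-j}$.
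Proposition~\ref{prop:det} says that
\begin{equation}\label{eq:Delta}
 G_{\delta_n/\rho}=\Delta(u^\rho).
\end{equation}
The entries of $u^\rho$ vanish at $-\beta$ to the distinct orders
$r-1,\ldots,0$. They therefore span an $r$-dimensional subspace
$U_\rho$ of $V$.

\subsection{The symplectic form}
Let $\iota$ be the substitution $z\mapsto-y$. From
\begin{equation}\label{eq:relation}
 y=z+\beta+\alpha zy
\end{equation}
we get $\iota(y)=(\beta-y)/(1+\alpha y)=-z$. Thus $\iota$ is an
involution, it fixes $w$, and it exchanges the points $0$ and $-\beta$.
Since $1+\alpha y=\kappa/(1-\alpha z)$ and
$dy=\kappa\,dz/(1-\alpha z)^2$, it changes the sign of
$dz/(1-\alpha z)$. It follows that
\[
 \Omega(f,g)=\Res\frac{f\,\iota(g)\,dz}{w^r(1-\alpha z)}
\]
is a skew-symmetric form on $V$ with $\Omega(wf,g)=\Omega(f,wg)$. It is
nondegenerate, because $dz/(w^r(1-\alpha z))$ has a pole of order
exactly $r$ at each of the two points.

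\begin{lemma}\label{lem:complement}
The orthogonal complement of $U_\rho$ is $U_{\rho'}$.
\end{lemma}
\begin{proof}
We have
\[
 \Omega(u^\rho_j,u^{\rho'}_i)
 =\pm\Res\frac{z^{\rho_j-i}\,y^{\rho'_i-j}\,dz}{1-\alpha z}.
\]
If the box $(j,i)$ lies in $\rho$, then both exponents are nonnegative,
and the differential is regular at $0$ and $-\beta$. Otherwise both
exponents are negative. The power of $z$ then removes the pole at
infinity, and the power of $y$ removes the pole at $1/\alpha$. In either
case the residue sum is zero. Both subspaces have dimension $r$, so the
lemma follows.
\end{proof}

\begin{lemma}\label{lem:lagrangian}
The common kernel $L$ of $\ell_0,\ldots,\ell_{r-1}$ is its own
orthogonal complement.
\end{lemma}
\begin{proof}
We have $\ell_0(wf)=0$ and $\ell_m(wf)=\ell_{m-1}(f)$ for $m\ge1$. Thus
$L$ is an $\FF[w]$-submodule. Also, $\ell_m(w^k)=0$ for $k>m$, and
$\ell_m(w^m)=I(H)=1$. Hence $\dim L=r$ and
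\[
 V=L\oplus\operatorname{span}(1,w,\ldots,w^{r-1})
\]
as modules. Since $V/wV$ has dimension two, $L/wL$ has dimension one.
Multiplication by $w$ is nilpotent, so $L$ is generated by a single
element $f$. Moving powers of $w$ between the arguments gives
\[
 \Omega(w^af,w^bf)=\Omega(w^bf,w^af)=-\Omega(w^af,w^bf).
\]
Thus $\Omega$ vanishes on $L$, and $\dim L=r$ completes the proof.
\end{proof}

\subsection{Comparing the determinants}
\begin{proof}[Proof of Theorem~\ref{thm:stair}]
The space $V$, the form $\Omega$, and the tuples $u^\rho$ are defined
over $K$. Fix a nonzero alternating $2r$-form $\vol$ on $V$, also
defined over $K$, and a basis $v=(v_1,\ldots,v_r)$ of $L$. As functions
of an $r$-tuple $f$, each of $\vol(v,f)$, $\det(\Omega(v_k,f_i))$, and
$\Delta(f)$ is a nonzero alternating $r$-form on $V/L$. For the second,
this is Lemma~\ref{lem:lagrangian}. Hence there are
$c_1,c_2\in\FF^\times$ with
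\[
 \vol(v,f)=c_1\Delta(f),\qquad
 \det\bigl(\Omega(v_k,f_i)\bigr)=c_2\Delta(f).
\]

Given $\rho$, choose a tuple $t=(t_1,\ldots,t_r)$ defined over $K$ such
that $(\Omega(t_j,u^{\rho'}_i))$ is the identity matrix. By
Lemma~\ref{lem:complement}, the scalar $\gamma_\rho=\vol(t,u^\rho)$ lies
in $K^\times$, and
\[
 v_k\equiv\sum_i\Omega(v_k,u^{\rho'}_i)\,t_i\pmod{U_\rho}.
\]
Substituting this into $\vol(v,u^\rho)$ and using~\eqref{eq:Delta} gives
\[
 c_1G_{\delta_n/\rho}=c_2\gamma_\rho\,G_{\delta_n/\rho'}.
\]
For $\rho=\delta_n$ both polynomials are $1$, so
$c_1=c_2\gamma_{\delta_n}$. Therefore
\[
 G_{\delta_n/\rho}
 =\frac{\gamma_\rho}{\gamma_{\delta_n}}\,G_{\delta_n/\rho'},
\]
and the factor does not depend on $x_1,\ldots,x_N$.

To determine it, set $x_2=\cdots=x_N=0$. The nonempty columns of
$\delta_n/\rho$ correspond to the corners of $\delta_n$ outside $\rho$.
Conjugation preserves the number of these corners. By~\eqref{eq:one},
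the two polynomials specialize to the same nonzero monomial, so the
factor is $1$.

For the converse, we may assume $|\lambda|\ge2$. Then $\lambda$ contains
$(2)$ or $(1,1)$, and setting $\alpha=\beta=0$ gives
$s_{\lambda/(2)}=s_{\lambda/(1,1)}$. By Pieri's rule, their difference
is a signed sum of the distinct Schur functions obtained by removing a
domino from $\lambda$. Thus no domino can be removed, and $\lambda$ is a
staircase.
\end{proof}

\section{Coincidences from ribbons}\label{sec:frame}
We eliminate the periodic columns from the determinant for $D_\eps$.
Relation~\eqref{eq:relation} then turns the remaining block into a
ribbon determinant.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
With rows numbered from the bottom, Proposition~\ref{prop:det} becomes
\[
 G_{D_\eps}=\det\bigl(I(Hz^{b_l}y^l\cdot z^{-a_k}y^{-k})\bigr)
 _{0\le k,l\le Mp}.
\]
Now put $w=z^qy^p$. For $0\le k<p$ and $f\in\calO$, define
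\[
 \Phi_k(f)=\sum_{m\ge0}I(Hfz^{-a_k}y^{-k}w^{-m})\,t^m\in\FF[[t]].
\]
Since $a_k\le q$ and $k<p$, the function $wz^{-a_k}y^{-k}$ lies in
$\calO$ and vanishes at $-\beta$. Hence $\Phi_k(wf)=t\Phi_k(f)$.

Row $mp+k$ of the matrix applies the functional $[t^m]\Phi_k$. Here
$m\le M$ for $k=0$, and $m<M$ for $k\ge1$. Put $v_l=z^{b_l}y^l$ for
$2\le l\le p$. The columns are given by the functions
\[
 w^mv_l\quad(0\le m<M,\ 2\le l\le p)
\]
and by the $M+1$ functions
\[
 1,\qquad y,\qquad w^myz^{-\eps_m}\quad(1\le m<M).
\]

Let $C(t)$ be the square matrix $(\Phi_k(v_l))$ with $1\le k<p$ and
$2\le l\le p$. By~\eqref{eq:special}, $\det C(0)$ specializes to
$\det(h_{a_k+k-b_l-l})$. This is the Jacobi--Trudi determinant of the
shape whose $k$th row occupies columns $b_{k+1}+2,\ldots,a_k$, and these
row lengths are nonnegative. We take $N$ large, so that it is nonzero.
Then $C(t)$ is invertible.

Since $b_l\ge a_0$, each $\Phi_0(v_l)$ has zero constant term. There are
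therefore series $\xi_k\in t\FF[[t]]$ such that
\[
 \theta=\Phi_0-\sum_{k=1}^{p-1}\xi_k\Phi_k
\]
vanishes on $v_2,\ldots,v_p$. We still have $\theta(wf)=t\theta(f)$.
Because $\xi_k(0)=0$, replacing $[t^m]\Phi_0$ by $[t^m]\theta$ for
$m\le M$ is a row operation on our matrix. It makes the matrix block
triangular, and the block of the columns $w^mv_l$ has determinant
$\det C(0)^M$.

Put $\theta_0=\theta(y)$ and $\theta_1=\theta(1+\alpha y)$.
Relation~\eqref{eq:relation} gives $y/z=1+\alpha y+\beta/z$, and
$b_p=q-1$ gives $w/z=v_p$. Thus
\[
 \theta(w^my/z)=t^m\theta_1+\beta t^{m-1}\theta(v_p)=t^m\theta_1
 \qquad(m\ge1).
\]
After adding $\alpha$ times the column of $y$ to the column of $1$, we
obtain
\[
 G_{D_\eps}=\pm\det C(0)^M
 \det\bigl[\theta_1,\theta_0,t\theta_{\eps_1},\ldots,
           t^{M-1}\theta_{\eps_{M-1}}\bigr].
\]
Each series stands for its column of coefficients of $t^0,\ldots,t^M$,
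and the sign does not depend on $\eps$.

The constant term $\theta_0(0)$ specializes to $h_{a_0-1}$, so it is
nonzero. Write $\theta_1/\theta_0=\sum_m\eta_mt^m$, and let $e$ be the
number of ones in $\eps$. Dividing all the series by $\theta_0$ turns
$M-e$ columns into unit vectors, each with its $1$ immediately above the
diagonal. Expanding along these columns gives
\begin{equation}\label{eq:factor}
 G_{D_\eps}=\pm\det C(0)^M\,\theta_0(0)^{M+1}\,(-1)^{M-e}R_\eps(\eta).
\end{equation}
Only the last two factors depend on $\eps$. By~\eqref{eq:ribbon}, the
equality $r_\eps=r_\zeta$ implies $G_{D_\eps}=G_{D_\zeta}$.

For the converse, set $\alpha=\beta=0$ in~\eqref{eq:factor}. The
denominators are powers of $\det C(0)$ and $\theta_0(0)$, and these stay
nonzero. Take $N$ so large that all $h_i$ with $i\ge1$ that occur are
algebraically independent. With $s=p+q$, we now have
\[
 [t^m]\Phi_k(z^c)=h_{ms+a_k+k-c}.
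\]
Hence $\eta_0=h_{a_0}/h_{a_0-1}$. Since $a_k+k<s$, and since
$\Phi_0(v_l)$ and $\xi_k$ have zero constant term, we also have
\[
 \eta_m-\frac{h_{ms+a_0}}{h_{a_0-1}}
 \in\QQ(h_1,\ldots,h_{ms+a_0-1})\qquad(m\ge1).
\]
Thus $\eta_0,\ldots,\eta_M$ are algebraically independent. If
$G_{D_\eps}=G_{D_\zeta}$, then~\eqref{eq:factor} gives
$R_\eps=\pm R_\zeta$. Comparing degrees shows that $\eps$ and $\zeta$
have the same number of ones, so the sign is positive and
$r_\eps=r_\zeta$.

Finally, the class of a ribbon under equality of Schur functions has
$2^k$ elements, where $k$ is the number of non-palindromic factors in
its irreducible factorization~\cite{BTW}. This number is unbounded, and
distinct words $\eps$ give distinct shapes $D_\eps$.
\end{proof}

\begin{example}
Take $p=q=2$, $a_0=1$, $a_1=2$, and $b_2=1$. Then $a_k=k+1$, so every
$D_\eps$ is a skew staircase with outer shape $\delta_{2M+1}$. The
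ribbons with row lengths
\[
 (1,2,1,3,2),\quad(1,3,2,1,2),\quad(2,1,2,3,1),\quad(2,3,1,2,1)
\]
have the same Schur function~\cite{BTW}. They give four partitions
$\rho$ with the same polynomial $G_{\delta_{19}/\rho}$. Thus conjugation
of $\rho$ is not the only coincidence among skew staircases.
\end{example}

\section{Shapes equivalent to their conjugates}\label{sec:counter}
All shapes in this section are connected. The \emph{northwest border} of
a shape is the ribbon formed by the northwesternmost box of each
diagonal. The \emph{southeast border} is defined similarly.

\subsection{A necessary condition}
We recall what we need from the definition of $D\circ_WE$
in~\cite[Section~3]{MW}. The shape $E$ has a copy of $W$ at each end.
Deleting both leaves a shape $O$, and each copy is attached to $O$
either horizontally or vertically. Let $E^{(m)}$ be the shape formed
from $m$ copies of $E$ by identifying the upper $W$ of each with the
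lower $W$ of the next.

Suppose the lower copy is attached horizontally and the upper copy
vertically. Then the $m$ boxes of the northwest border of $D$ contribute
a copy of $E^{(m)}$ to $D\circ_WE$. All remaining boxes lie in translates
of its copies of $E$ and $W$, moved southeast along the diagonals. With
the two attachments exchanged, the same holds with northwest and
southeast exchanged.

\begin{lemma}\label{lem:border}
If $E$ and $W\ne\varnothing$ are self-conjugate, then one of the two
borders of $D\circ_WE$ is a self-conjugate ribbon.
\end{lemma}
\begin{proof}
Conjugation of $E$ exchanges the two copies of $W$, preserves $O$, and
exchanges horizontal and vertical attachment. So we are in one of the
two cases just described. In the first, $D\circ_WE$ has the same
northwest border as $E^{(m)}$. In the second, it has the same southeast
border. Conjugation maps $E^{(m)}$ to itself, reversing the order of the
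copies, and preserves each of its borders.
\end{proof}

\subsection{The counterexample}
Write $A\to B$ for the shape in which the southwesternmost box of $B$ is
immediately east of the northeasternmost box of $A$. Write $A\uparrow B$
when it is immediately north. Comparing the entries in these two boxes
of a pair of tableaux gives the standard identity
\begin{equation}\label{eq:concat}
 s_As_B=s_{A\to B}+s_{A\uparrow B}.
\end{equation}
Rotation reverses the order of the factors and keeps each arrow.
Conjugation reverses their order and exchanges the two arrows.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $A=(4,4,4,2)/(1,1)$. This shape is a $2\times2$ square followed by a
$3\times3$ square, with one corner box in common. We have
\[
 A'=(4,4,3,3)/(2)=A^*.
\]
Put $F=A\to A\uparrow A$. Then $F$ has $36$ boxes, and
\[
 F'=A^*\to A^*\uparrow A^*,\qquad
 F^*=A^*\uparrow A^*\to A^*.
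\]
These two shapes differ at their first junction. Also $F'\ne F$, since
their bottom rows have lengths $3$ and $2$.

By~\eqref{eq:concat},
\[
 s_F=s_{A\to A}\,s_A-s_{A\to A\to A}.
\]
Rotating the three shapes on the right replaces each $A$ by $A^*$ and
does not change their Schur functions. Hence $s_F=s_{F'}$. This step is
an instance of the composition theorem of~\cite{RSW}.

Read a ribbon from southwest to northeast as a word in the steps
$\mathsf N$ and $\mathsf E$. Conjugation reverses the word and exchanges
the letters. A self-conjugate ribbon whose first two steps differ
therefore also has different last two steps. The northwest border of $F$
begins with $\mathsf{NE}$ and ends with $\mathsf{EE}$. Its southeast
border begins with $\mathsf{EN}$ and ends with $\mathsf{NN}$. Neither is
self-conjugate, so Lemma~\ref{lem:border} completes the proof.
\end{proof}

\begin{remark}
The same border argument applies to $A$ itself, which is a
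counterexample with $12$ boxes. There the equality $s_A=s_{A'}$ comes
from rotation alone. The shape $F$ shows that excluding this case does
not repair the conjecture.
\end{remark}

\end{document}
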